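\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\rank}{rank}

\title{Shortest Stabilizer Codes with a Transversal Rotation of Level $\ell$}
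\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \textbf{transversal gate} of a quantum code is a product of one-qubit gates that preserves the code space.
We ask how long an error-detecting stabilizer code must be if a diagonal transversal gate applies the rotation $R_\ell=\diag(1,e^{2\pi i/2^\ell})$ to each of its $k$ logical qubits.
The answer was recently found for the $T$ gate, which is the case $\ell=3$. We find it at every level of the Clifford hierarchy: when the physical gates are powers of $R_\ell$, the least length is $(2^{\ell-1}-1)\cdot 2\lceil k/2\rceil+2^\ell$, even if an arbitrary diagonal correction of lower level is allowed.
For even $k$ and no correction, arbitrary physical angles give the same minimum.
When both freedoms are allowed, the optimal rate is still $1/(2^{\ell-1}-1)$, and codes of distance three approach it.
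The proofs attach a matrix of rational functions to the gate and count the poles of its determinant, using a $2$-adic estimate that comes from the carries in multinomial coefficients.
\end{abstract}

\tableofcontents

\section{Introduction and Notation}

Let $\cQ$ be an $[[n,k,d]]$ stabilizer code, so that $\cQ$ encodes $k\ge1$ logical qubits in $n$ physical qubits with distance $d$. We call $\cQ$ \emph{error-detecting} if $d\geq 2$. For a real number $\theta$, put
\[
R(\theta)=\begin{pmatrix}1&0\\0&e^{2\pi i\theta}\end{pmatrix},\qquad R_\ell=R(2^{-\ell}).
\]
The gate $R_\ell$ lies in level $\ell$ of the Clifford hierarchy, and $R_2$, $R_3$ are the usual gates $S$, $T$. Throughout the paper $\ell\ge 2$. We study physical gates of the form
\begin{equation}\label{eq:gate}
U=D\cdot\big(R(\theta_1)\otimes\dots\otimes R(\theta_n)\big),
\end{equation}
where the \emph{correction} $D$ is a diagonal gate of level at most $\ell-1$. The correction may act on all qubits at once. When $D=I$, the gate $U$ is transversal. We say that $U$ \emph{implements} $R_\ell^{\otimes k}$ if it preserves $\cQ$ and, for some choice of logical Pauli operators, acts as $R_\ell$ on every logical qubit up to a global phase.

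The interest in such gates comes from fault tolerance. No error-detecting code has a universal set of transversal gates \cite{EK}, and a standard remedy is to distill magic states with a code that has one transversal non-Clifford gate \cite{BK}. A code as above turns $n$ noisy rotations into $k$ better ones, and the correction is allowed because gates of lower level are cheaper. So $n/k$ measures the cost of a round of distillation, and one wants to know how small it can be.

Most work on this question concerns $\ell=3$.
In 2012, Bravyi and Haah \cite{BH} introduced triorthogonal codes and constructed $[[3k+8,k,2]]$ examples for even $k$.
In 2018, Campbell and Howard \cite{CH} showed that no error-detecting triorthogonal code has fewer than $14$ qubits.
Nezami and Haah \cite{NH} later classified the codes with $n+k\le 38$, proved $n\ge 2k$, and pointed out how little was known about extremal codes. Prakash \cite{Pra} improved their bound to $n\geq 2k+2$.
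Very recently, Zhang and Liu \cite{ZL} settled the case of the $T$ gate. They proved that $3k+8$ is optimal for triorthogonal codes with even $k$, and that with arbitrary one-qubit gates the least length of a stabilizer code is $3k+8$ for even $k$ and $3k+11$ for odd $k$.

At higher levels, Reed--Muller codes give $[[2^{\ell+1}-1,1,3]]$ examples \cite{LC}, which Koutsioumpas, Banfield and Kay \cite{KBK} proved to be shortest among non-degenerate codes of distance at least three.
For even $k$, Haah's level lifting \cite{Haah} starts from the $[[k+4,k,2]]$ codes of Jones \cite{Jones} and produces codes of length $(2^{\ell-1}-1)k+2^\ell$.
The best lower bounds that we know of for $\ell\ge4$ are inherited from the cases $k=1$ and $\ell=3$, so the coefficient of $k$ was only known to lie between $3$ and $2^{\ell-1}-1$.
We also mention the bounds of Koh et al.\ \cite{Koh}, which assume that a whole group of diagonal logical gates is transversal rather than a single gate.

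Our first result closes this gap and gives the exact length at every level.

\begin{theorem}\label{thm:exact}
The least length of an error-detecting stabilizer code on which a gate \eqref{eq:gate} with all $\theta_i\in 2^{-\ell}\Z$ implements $R_\ell^{\otimes k}$ is
\[
N(\ell,k)=(2^{\ell-1}-1)\cdot 2\lceil k/2\rceil+2^\ell .
\]
This length is attained by a CSS code with $D=I$.
\end{theorem}

One might hope to save qubits by using finer physical angles. For transversal gates and even $k$, nothing can be saved.

\begin{theorem}\label{thm:angles}
If a gate \eqref{eq:gate} with $D=I$ and arbitrary real $\theta_i$ implements $R_\ell^{\otimes k}$ on an error-detecting stabilizer code, then $n\ge(2^{\ell-1}-1)k+2^\ell$.
\end{theorem}

We then allow arbitrary angles and corrections together, and also other logical gates. A diagonal logical gate of level at most $\ell$ has a symmetric bilinear form $\Gamma$ over $\F_2$ (see Definition~\ref{def:form}). This form has rank $k$ for $R_\ell^{\otimes k}$, and also for $k/2$ disjoint controlled-$R_{\ell-1}$ gates.

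\begin{theorem}\label{thm:rank}
Suppose that a gate \eqref{eq:gate} preserves an error-detecting stabilizer code and induces a logical gate of level at most $\ell$ with form $\Gamma$. Then $n\ge(2^{\ell-1}-1)\rank\Gamma$.
\end{theorem}

So the rate of a code implementing $R_\ell^{\otimes k}$ never exceeds $1/(2^{\ell-1}-1)$. Equivalently, the level always satisfies $\ell\le 1+\log_2(1+n/k)$. The rate bound remains sharp for codes that correct an error.

\begin{theorem}\label{thm:three}
Fix $\ell\ge3$. For infinitely many $k$ there is a CSS code of distance at least $3$ and length
\[
n=(2^{\ell-1}-1)k+O(\log^{\ell+1}k)
\]
on which $R_\ell^{\otimes n}$, followed by a correction, implements $R_\ell^{\otimes k}$.
\end{theorem}

Section~\ref{sec:moments} proves the $2$-adic estimate behind all three lower bounds, and Section~\ref{sec:bounds} deduces the bounds from it. Section~\ref{sec:codes} gives the constructions, and Section~\ref{sec:conclusion} records what remains open.

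\begin{rem}
For Theorems~\ref{thm:exact} and~\ref{thm:angles} we claim novelty only for the lower bounds with $\ell\ge4$. At $\ell=3$ the result of \cite{ZL} is stronger than Theorem~\ref{thm:angles}, since it covers non-diagonal gates and is exact for odd $k$. Our proofs do not depend on it.
\end{rem}

\subsection{Background and Previous Results}\label{sec:background}

We begin with diagonal gates. A function $\phi:\F_2^n\to\R/\Z$ defines the gate $\ket{w}\mapsto e^{2\pi i\phi(w)}\ket w$, and we call $\phi$ the \emph{phase} of this gate. Put
\[
\Delta_x\phi(w)=\phi(w+x)-\phi(w).
\]
We say that $\phi$ has \emph{degree at most $m$} if every composite of $m+1$ operators $\Delta_x$ kills it. The commutator of a diagonal gate with a product of Pauli $X$ operators is diagonal, with phase $\pm\Delta_x\phi$. So a diagonal gate has level at most $m$ exactly when its phase has degree at most $m$; see \cite{CGK} for a classification. The phase of \eqref{eq:gate} is therefore
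\[
\phi(w)=\sum_i\theta_iw_i+\eta(w),\qquad \deg\eta\le\ell-1 .
\]

Whenever binary words occur in a formula with real coefficients, their entries are read as the integers $0$ and $1$. Products of words are taken coordinate by coordinate. The next identity is the usual polarization of a weight function \cite{Ward,Haah}.

\begin{lemma}\label{lem:polar}
Let $\omega(w)=\sum_i\theta_iw_i$. For $m\ge1$,
\[
\Delta_{x_1}\cdots\Delta_{x_m}\omega(w)=(-2)^{m-1}\sum_i(-1)^{w_i}\theta_i\,(x_1\cdots x_m)_i .
\]
\end{lemma}

\begin{proof}
We have $w_i=(1-(-1)^{w_i})/2$, and $\Delta_x$ multiplies the function $(-1)^{w_i}$ by $-2x_i$.
\end{proof}

As far as diagonal gates are concerned, every stabilizer code looks like a CSS code. This is well known (compare \cite{AJO}), and we include the short argument.

\begin{lemma}\label{lem:form}
There are a vector $s\in\F_2^n$, linear codes $C_0\subset C\subset\F_2^n$ with $\dim C/C_0=k$, and a basis $\{\psi_\xi:\xi\in C/C_0\}$ of $\cQ$, such that $\psi_\xi$ has support exactly $s+\xi$ in the computational basis. If $\cQ$ is error-detecting, then $C$ and $C_0$ have the same support.
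\end{lemma}

\begin{proof}
Let $\mathcal S$ be the stabilizer group and $\mathcal S_Z$ its subgroup of diagonal elements. Let $C_0\cong\mathcal S/\mathcal S_Z$ be the space of $X$-parts of elements of $\mathcal S$. The strings $w$ such that $\mathcal S_Z$ fixes $\ket w$ form an affine space $s+C$ of dimension $n-\dim \mathcal S_Z=k+\dim C_0$. Since $\mathcal S$ commutes with $\mathcal S_Z$, we have $C_0\subset C$.

The projector onto $\cQ$ is the average of the elements of $\mathcal S$. It kills $\ket w$ if $w\notin s+C$, and otherwise sends $\ket w$ to a vector with support $w+C_0$. One such vector for each coset gives $2^k$ independent vectors, hence a basis.

If $i$ is outside the support of $C_0$, then $Z_i$ commutes with $\mathcal S$. When $d\ge2$, it must act on $\cQ$ as a scalar. Then the $i$th coordinate is constant on $s+C$, so it vanishes on $C$.
\end{proof}

It follows that a diagonal gate with phase $\phi$ preserves $\cQ$ if and only if $\phi$ is constant on each set $s+\xi$. In that case the logical gate is diagonal in the basis $\psi_\xi$. Its phase is the function
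\[
\bar\phi(x)=\phi(s+x),\qquad x\in C,
\]
which is invariant under $C_0$. By the level of the logical gate we mean the degree of $\bar\phi$.

\begin{lemma}\label{lem:logical}
If $U$ implements $R_\ell^{\otimes k}$, then there is a basis $\lambda_1,\dots,\lambda_k$ of the dual of $C/C_0$ such that, up to an additive constant, $\bar\phi=2^{-\ell}\sum_a\pm\lambda_a$.
\end{lemma}

\begin{proof}
For $w\in C_0^\perp$, the operator $Z^w=\prod_iZ_i^{w_i}$ preserves $\cQ$ and multiplies $\psi_\xi$ by $(-1)^{w\cdot s+w\cdot\xi}$. Up to sign this gives $2^k$ distinct logical Pauli operators, all commuting with $U$. Since $\ell\ge2$, the only logical Pauli operators that commute with $R_\ell^{\otimes k}$ are, up to phase, the $2^k$ products of the logical operators $\bar Z_a$. So the two groups agree. Thus $\bar Z_a\psi_\xi=\pm(-1)^{\lambda_a(\xi)}\psi_\xi$ for some basis $\lambda_a$, with a sign that does not depend on $\xi$. The formula for $\bar\phi$ follows.
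\end{proof}

\begin{definition}\label{def:form}
Suppose $\deg\bar\phi\le\ell$. An $\ell$-fold difference of $\bar\phi$ is then a constant that is additive in each direction, so it lies in $\frac12\Z/\Z$. The \textbf{form} $\Gamma$ of the logical gate is the $\F_2$-valued function defined by
\[
\tfrac12\Gamma(x,x')=\Delta_x\Delta_{x'}^{\ell-1}\bar\phi,\qquad x,x'\in C/C_0 .
\]
\end{definition}

The form is linear in $x$. Proposition~\ref{prop:weights} below shows that it is symmetric for the gates we consider, hence bilinear.

\begin{example}\label{ex:forms}
Both of the following computations use Lemma~\ref{lem:polar}.
\begin{enumerate}
\item For $R_\ell^{\otimes k}$, Lemma~\ref{lem:logical} gives $\Gamma(x,x')=\sum_a\lambda_a(x)\lambda_a(x')$, which has rank $k$.
\item A controlled-$R_{\ell-1}$ gate has phase $2^{1-\ell}\lambda_1\lambda_2=2^{-\ell}(\lambda_1+\lambda_2-(\lambda_1\oplus\lambda_2))$, where $\oplus$ is addition modulo $2$. Its form is $\lambda_1(x)\lambda_2(x')+\lambda_2(x)\lambda_1(x')$, which has rank $2$.
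\end{enumerate}
\end{example}

\noindent{\bf Convention:} From now on $h=2^{\ell-1}$. We write $\sigma(j)$ for the sum of the binary digits of $j$, so that $j+1\ge2^{\sigma(j)}$. The letter $v$ denotes the $2$-adic valuation. For a polynomial over $\Q$, it denotes the least valuation of a coefficient.

\section{The Moments of a Transversal Gate}\label{sec:moments}

In this section and the next, $\cQ$ is error-detecting, $U$ is a gate \eqref{eq:gate} that preserves $\cQ$, and $\deg\bar\phi\le\ell$. Let $P$ be the common support of $C$ and $C_0$. We view words as functions on $P$, and write $\one$ for the constant function $1$.

We first replace the real angles by dyadic rationals. The group $\Z[\frac12]/\Z$ is divisible, so there is a homomorphism $\pi:\R/\Z\to\Z[\frac12]/\Z$ that is the identity on this subgroup. Choose \emph{weights} $\beta_i\in\Z[\frac12]$ with
\[
2^{-\ell}\beta_i\equiv(-1)^{s_i}\pi(\theta_i)\pmod 1,
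\]
and put $\beta(f)=\sum_{i\in P}\beta_if_i$ for a function $f$ on $P$. If all $\theta_i$ lie in $2^{-\ell}\Z$, then all weights are integers.

\begin{proposition}\label{prop:weights}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $x_1,\dots,x_m\in C$, with at least one of them in $C_0$. Then
\[
v(\beta(x_1\cdots x_m))\ge\ell+1-\max(m,\ell).
\]
If $D=I$, then $v(\beta(x_1\cdots x_m))\ge\ell+1-m$.
\item For $x,x'\in C$, the number $\beta(xx')$ is an integer congruent to $\Gamma(x,x')$ modulo $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $m\ge\ell$, or that $D=I$ and $m\geq1$. Then $m$-fold differences kill $\eta$, and Lemma~\ref{lem:polar} gives
\begin{equation}\label{eq:diff}
\pi\big(\Delta_{x_1}\cdots\Delta_{x_m}\bar\phi(0)\big)\equiv(-2)^{m-1}2^{-\ell}\beta(x_1\cdots x_m)\pmod 1 .
\end{equation}
The left side vanishes if some $x_a$ lies in $C_0$. This proves (a) in these cases. If $m<\ell$, we repeat a factor until there are $\ell$ of them, which does not change the product. For (b), apply \eqref{eq:diff} to the $\ell$ words $x,x',\dots,x'$.
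\end{proof}

We want to handle all of $C_0$ through a single function on $P$. Take a basis $c_1,\dots,c_p$ of $C_0$ and indeterminates $t_1,\dots,t_p$, and set
\[
y_i=\sum_{b=1}^p t_b\,(c_b)_i\in\Z[t_1,\dots,t_p],\qquad i\in P.
\]
Every $i\in P$ lies in the support of some $c_b$, so $v(y_i)=0$. This is the only use we make of error detection.

\begin{definition}
For $j\ge1$, the $j$th \textbf{moment} of a function $f$ on $P$ is $M_j(f)=\sum_{i\in P}\beta_if_iy_i^{\,j}$.
\end{definition}

The power $y^j$ involves products of up to $j$ words of $C_0$. However, long products come with highly even coefficients, as the classical count of carries shows.

\begin{theorem}[Kummer, Legendre]\label{thm:kummer}
If $j=j_1+\dots+j_p$ with all $j_b\geq 0$, then
\[
v\binom{j}{j_1,\dots,j_p}=\sigma(j_1)+\dots+\sigma(j_p)-\sigma(j).
\]
\end{theorem}

\begin{example}
In $(t_1c_1+t_2c_2+t_3c_3)^4$, the product $c_1c_2$ occurs with the coefficients $4,6,4$, and $c_1c_2c_3$ occurs only with the coefficient $12$. Each additional word brings at least one more factor of $2$. By Proposition~\ref{prop:weights}(a), each additional word also costs at most one factor of $2$.
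\end{example}

So $y^j$ behaves like a product of only $\sigma(j)$ words. Modulo $2$, this is the reason why Reed--Muller codes are subcodes of extended BCH codes \cite{KLP}.

\begin{lemma}\label{lem:moments}
Let $f$ be a product of $m\ge0$ words of $C$, and let $j\ge1$. Then
\[
v(M_j(f))\ge\ell+1-\max(m+\sigma(j),\ell).
\]
If $D=I$, then $v(M_j(f))\ge\ell+1-m-\sigma(j)$.
\end{lemma}

\begin{proof}
Consider a monomial $t_1^{j_1}\cdots t_p^{j_p}$ of degree $j$ with exactly $r\geq1$ nonzero exponents. Since words have entries $0$ and $1$, its coefficient in $M_j(f)$ is
\[
\binom{j}{j_1,\dots,j_p}\,\beta\Big(f\prod_{b:\,j_b>0}c_b\Big).
\]
By Theorem~\ref{thm:kummer}, the first factor has valuation at least $e=\max(0,r-\sigma(j))$. By Proposition~\ref{prop:weights}(a), the second has valuation at least $\ell+1-\max(m+r,\ell)$, and at least $\ell+1-m-r$ if $D=I$. Both claims now follow from $r\le\sigma(j)+e$.
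\end{proof}

\section{Bounding the Length}\label{sec:bounds}

The moments are the coefficients of a rational function at infinity. With one more indeterminate $z$, define
\[
F(f)=\sum_{i\in P}\frac{\beta_if_i\,y_i}{z(z-y_i)} .
\]
For $\eps>0$, define a valuation on polynomials in $z$ over $\Q[t_1,\dots,t_p]$ by
\[
v_\eps\Big(\sum_ja_jz^j\Big)=\min_j\big(v(a_j)-j\eps\big).
\]
By Gauss's lemma it is additive on products, so it extends to $\Q(t_1,\dots,t_p,z)$. We have $v_\eps(z)=v_\eps(z-y_i)=-\eps$. In the expansion
\[
\frac{y_i}{z(z-y_i)}=\sum_{j=1}^J\frac{y_i^{\,j}}{z^{j+1}}+\frac{y_i^{\,J+1}}{z^{J+1}(z-y_i)},
\]
the last term has valuation $(J+2)\eps$. Letting $J\to\infty$ gives
\begin{equation}\label{eq:entry}
v_\eps(F(f))\ge\inf_{j\ge1}\big(v(M_j(f))+(j+1)\eps\big).
\end{equation}

Given functions $f_1,\dots,f_\kappa:P\to\{0,1\}$, we form two symmetric $\kappa\times\kappa$ matrices,
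\[
\mathbf F=\big(F(f_af_b)\big)_{a,b},\qquad \mathbf G=\big(\beta(f_af_b)\big)_{a,b}.
\]
Each qubit contributes a term of rank one to $\mathbf F$, and hence at most one pole to its determinant. The next lemma is a $2$-adic form of the pole count behind the McMillan degree in linear systems theory \cite{Kai}.

\begin{lemma}\label{lem:poles}
If $v(\det\mathbf G)\le0$, then $v_\eps(\det\mathbf F)\le(n+\kappa)\eps$ for every $\eps>0$.
\end{lemma}

\begin{proof}
For a $\kappa$-subset $I\subset P$, let $d_I$ be the determinant of $((f_a)_i)_{a\le\kappa,\,i\in I}$. By the Cauchy--Binet formula,
\[
\det(z\mathbf F)=\sum_Id_I^2\prod_{i\in I}\frac{\beta_iy_i}{z-y_i}.
\]
Hence
\[
Q=z^\kappa\det\mathbf F\cdot\prod_{i\in P}(z-y_i)
\]
is a polynomial. At $z=0$ the matrix $z\mathbf F$ takes the value $-\mathbf G$. So the constant term of $Q$ is $\pm\det\mathbf G\prod_iy_i$, which has valuation $v(\det \mathbf G)\le0$. It follows that $v_\eps(Q)\le0$, and
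\[
v_\eps(\det\mathbf F)=v_\eps(Q)+(\kappa+|P|)\eps\le(n+\kappa)\eps. \qedhere
\]
\end{proof}

To bound $n$ from below, we now need to show that $\det\mathbf F$ has large valuation. Entries in which $f_af_b$ is a product of fewer than two words have better estimates, so it pays to include $\one$ among the $f_a$. The all-one vector is adjoined in a similar way in \cite{NH}.

\begin{lemma}\label{lem:rows}
Suppose that $U$ implements $R_\ell^{\otimes k}$. Then there are $\kappa\in\{k,k+1\}$ and $f_2,\dots,f_\kappa\in C$ such that, with $f_1=\one$, we have $v(\det\mathbf G)\le0$.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_k\in C$ dual to the basis $\lambda_a$. By Proposition~\ref{prop:weights}(b) and Example~\ref{ex:forms}, the matrix $(\beta(x_ax_b))$ is integral and congruent to the identity modulo $2$. In particular, $\beta(\one\cdot x_a)=\beta(x_ax_a)$ is odd.

Let $g_r$ be the determinant of $\mathbf G$ for the list $\one,x_1,\dots,x_r$. Expanding along the first row and column gives
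\[
g_r=A\,\beta(\one)-B,
\]
where $A$ is an odd integer and $B$ is an integer congruent to $r$ modulo $2$. If $\beta(\one)$ is not an integer, then $v(g_k)<0$. Otherwise one of $g_{k-1}$ and $g_k$ is odd.
\end{proof}

\subsection{Integral Weights}

We first prove the lower bound in Theorem~\ref{thm:exact}, which reads as follows in our notation.

\begin{theorem}\label{thm:integral}
Suppose that $U$ implements $R_\ell^{\otimes k}$ and that all weights are integers. Then $n\ge(h-1)k'+2h$, where $k'=2\lceil k/2\rceil$.
\end{theorem}

\begin{proof}
Take $f_1,\dots,f_\kappa$ from Lemma~\ref{lem:rows}, and put $\eps=1/((\kappa+3)h)$.

Let $f$ be a product of $m\le2$ words of $C$. All its moments have integer coefficients. If $m+\sigma(j)\le\ell$, then $v(M_j(f))\ge1$ by Lemma~\ref{lem:moments}. Otherwise $j+1\ge2^{\ell+1-m}=2^{2-m}h$. Since $4h\eps\le1$, the inequality \eqref{eq:entry} gives $v_\eps(F(f))\ge2^{2-m}h\eps$. Using $f_af_a=f_a$, we obtain for all $a,b\ge2$
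\[
v_\eps(\mathbf F_{11})\ge4h\eps,\qquad v_\eps(\mathbf F_{1a})\ge2h\eps,\qquad v_\eps(\mathbf F_{aa})\ge2h\eps,\qquad v_\eps(\mathbf F_{ab})\ge h\eps .
\]

Expand $\det\mathbf F$ as a sum over permutations $\tau$. There are three kinds of terms.
\begin{itemize}
\item Suppose $\tau\ne\tau^{-1}$. Since $\mathbf F$ is symmetric, $\tau$ and $\tau^{-1}$ give equal terms. Their sum has valuation at least $v(2)=1=(\kappa+3)h\eps$.
\item Suppose $\tau$ is an involution fixing $1$. Its term has valuation at least $(4+(\kappa-1))h\eps=(\kappa+3)h\eps$.
\item Suppose $\tau$ is an involution with $\tau(1)=a\neq1$. Its term contains $\mathbf F_{1a}^2$, so it has valuation at least $(\kappa+2)h\eps$. If $\kappa$ is odd, then $\tau$ also has a fixed point, which raises this bound to $(\kappa+3)h\eps$.
\end{itemize}
Lemma~\ref{lem:poles} now gives
\[
n+\kappa\ge\begin{cases}(\kappa+2)h&\text{if $\kappa$ is even},\\(\kappa+3)h&\text{if $\kappa$ is odd}.\end{cases}
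\]
If $\kappa$ is even, then $\kappa\ge k'$ and $n\ge(h-1)\kappa+2h$. If $\kappa$ is odd, then $\kappa+1\ge k'$ and $n\ge(h-1)\kappa+3h>(h-1)(\kappa+1)+2h$. The claim holds in both cases.
\end{proof}

\subsection{Non-integral Weights}

With finer angles the moments can have denominators, and $\eps$ can no longer be taken small. But by Lemma~\ref{lem:moments}, the valuation of $M_j$ can decrease only linearly in $\sigma(j)$, while $j+1$ grows exponentially in $\sigma(j)$. The two effects balance at $\eps=1/h$.

\begin{lemma}\label{lem:critical}
Let $f$ be a product of $m\le2$ words of $C$. Then $v_{1/h}(F(f))\ge1$. If $D=I$, then $v_{1/h}(F(f))\ge3-m$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and put $r=\sigma(j)-\ell+1$, so that $(j+1)/h\ge2^r$. Suppose that $D=I$ or that $m+\sigma(j)\ge\ell$. Then Lemma~\ref{lem:moments} gives $v(M_j(f))\ge2-m-r$. Since $2^r\ge r+1$ for every integer $r$,
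\[
v(M_j(f))+\frac{j+1}h\ge2-m-r+2^r\ge3-m\geq 1 .
\]
In the remaining case, Lemma~\ref{lem:moments} gives $v(M_j(f))\ge1$ directly. Now apply \eqref{eq:entry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
Take $f_1,\dots,f_\kappa$ from Lemma~\ref{lem:rows} and $\eps=1/h$. By Lemma~\ref{lem:critical}, the entry $\mathbf F_{11}$ has valuation at least $3$. The other entries of the first row and column have valuation at least $2$, and all remaining entries have valuation at least $1$.

Each term of $\det\mathbf F$ contains either $\mathbf F_{11}$, or one other entry from each of the first row and the first column. So $v_\eps(\det\mathbf F)\ge\kappa+2$. By Lemma~\ref{lem:poles} we have $n+\kappa\ge(\kappa+2)h$. Since $\kappa\geq k$, this gives $n\ge(h-1)k+2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\kappa=\rank\Gamma$; we may assume $\kappa\geq1$. Choose $f_1,\dots,f_\kappa\in C$ whose images form a basis of a complement to the radical of $\Gamma$. Then $\det\mathbf G$ is odd by Proposition~\ref{prop:weights}(b). Lemma~\ref{lem:critical} gives $v_{1/h}(\det\mathbf F)\ge\kappa$, and Lemma~\ref{lem:poles} gives $n+\kappa\ge h\kappa$.
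\end{proof}

\section{Codes Meeting the Bounds}\label{sec:codes}

Both constructions use the puncturing method of \cite{HH}. We start with a linear code $\widetilde C\subset\F_2^n\times\F_2^k$ that projects injectively to $\F_2^n$ and onto $\F_2^k$. The first $n$ coordinates are called \emph{physical} and the last $k$ are called \emph{logical}. Let $C$ be the projection of $\widetilde C$ to $\F_2^n$, and let $C_0\subset C$ come from the words that vanish on the logical coordinates. The states $\sum_{c\in C_0}\ket{x+c}$ for $x\in C$ span a CSS code, and the logical coordinates label its basis states.

This code has distance at least $2$ if $C_0$ has full support and all words of $C\setminus C_0$ have weight at least $2$. It has distance at least $3$ if, in addition, $C_0$ separates the physical coordinates and all words of $C\setminus C_0$ have weight at least $3$.

\subsection{Distance Two}

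The following codes have the same lengths as those obtained from \cite{Jones,BH,Haah}. We give a direct description to keep the proof of Theorem~\ref{thm:exact} complete.

\begin{proposition}\label{prop:two}
For even $k\geq 2$, there is an error-detecting CSS code of length $(h-1)k+2h$ on which a tensor product of the gates $R_\ell^{\pm1}$ implements $R_\ell^{\otimes k}$.
\end{proposition}

\begin{proof}
The coordinates are the pairs $(a,u)$ with $1\le a\le k+2$ and $u\in\F_2^{\ell-1}$. The pairs $(a,0)$ with $a\le k$ are logical, which leaves $(k+2)h-k$ physical ones. Let $\widetilde C$ consist of the functions
\[
f(a,u)=b_a+w\cdot u,\qquad w\in\F_2^{\ell-1},\quad b\in\F_2^{k+2}\text{ of even weight}.
\]
The logical part of $f$ is $(b_1,\dots,b_k)$, which can be any vector.

If $w\ne0$, then $f$ is nonzero at some coordinate with $a=k+1$ and at some coordinate with $a=k+2$. If $w=0$ and $b\neq0$, then $f$ is nonzero at all coordinates with at least two different values of $a$. So every nonzero word has at least two nonzero physical entries. Next, the words with $b=0$ cover all coordinates with $u\ne0$, and the word with $w=0$ and $b=(0,\dots,0,1,1)$ covers the other physical coordinates. So $C_0$ has full support.

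Put $\delta_1=\dots=\delta_{k+1}=1$, and choose $\delta_{k+2}=\pm1$ so that $\sum_a\delta_a\equiv0\pmod4$. Writing $f=(1-(-1)^{b_a+w\cdot u})/2$ and summing over $u$ gives
\[
\sum_{a,u}\delta_a(-1)^{|u|}f(a,u)=\begin{cases}-\frac h2\big(\sum_a\delta_a-2\sum_a\delta_ab_a\big)&\text{if }w=(1,\dots,1),\\0&\text{otherwise},\end{cases}
\]
where $|u|$ is the Hamming weight. Since $b$ has even weight, the sum is divisible by $2h=2^\ell$. The logical coordinates contribute $b_1+\dots+b_k$ to it. Hence the physical angles $\theta_{(a,u)}=-\delta_a(-1)^{|u|}2^{-\ell}$ give the logical phase $2^{-\ell}(b_1+\dots+b_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is Theorem~\ref{thm:integral}. For even $k$ it is attained by Proposition~\ref{prop:two}. For odd $k$, take the code for $k+1$ and keep only the words of $\widetilde C$ with $b_{k+1}=0$. This changes neither $C_0$ nor the length.
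\end{proof}

\subsection{Distance Three}

Here we use the correction. For $\ell=3$ the next lemma is due to Bravyi and Haah \cite{BH}.

\begin{lemma}\label{lem:orth}
Suppose that $\widetilde C\subset\F_2^n\times\F_2^k$ projects onto $\F_2^k$, and that every product of $\ell$ of its words has even weight. Then $\widetilde C$ projects injectively to $\F_2^n$, and $R_\ell^{\otimes n}$ followed by a correction implements $R_\ell^{\otimes k}$ on the associated CSS code.
\end{lemma}

\begin{proof}
The code $\widetilde C$ is self-orthogonal. So a word $(0,b)\in\widetilde C$ has $b$ orthogonal to all of $\F_2^k$, which gives injectivity. For $(x,b)\in\widetilde C$, put $\eta(x)=2^{-\ell}(|b|-|x|)$. By Lemma~\ref{lem:polar}, an $\ell$-fold difference of $\eta$ is congruent modulo $1$ to half the weight of a product of $\ell$ words, so it vanishes. Extend $\eta$ from $C$ to $\F_2^n$ through a linear projection; its degree is still at most $\ell-1$. The gate with phase $2^{-\ell}|x|+\eta(x)$ has logical phase $2^{-\ell}|b|$.
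\end{proof}

\begin{rem}
Call a binary matrix \emph{$\ell$-orthogonal} if any $m$ distinct rows have even overlap for $2\le m\le\ell$. Suppose that it has $k\geq1$ rows of odd weight and that its rows of even weight cover every column. Appending an identity block to the odd rows puts us in the situation of Lemma~\ref{lem:orth}. Our lower bounds use only that $C$ and $C_0$ have the same support, so such a matrix has at least $N(\ell,k)$ columns.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $m>\ell+1$ be a multiple of $\ell-1$, and identify $V=\F_2^m$ with a vector space over the field $\F_h$. The coordinates are the pairs $(\gamma,\alpha)\in V\times\F_h$. We take $\widetilde C=A+B$, where
\begin{itemize}
\item $A$ consists of the functions $\mu(\alpha,\alpha\gamma)$, with $\mu$ an $\F_2$-linear functional on $\F_h\times V$;
\item $B=\RM(\ell-1,m)^\perp$ consists of the functions of $\gamma$ that are orthogonal to all polynomials of degree at most $\ell-1$.
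\end{itemize}
Let $J$ be the set of $\gamma\in V$ with $|\gamma|>\ell+1$, and declare $J\times\{0\}$ logical. Then $k=2^m-O(m^{\ell+1})$ and $n=h2^m-k$, as required.

We check the hypotheses of Lemma~\ref{lem:orth}. A polynomial of degree at most $\ell-1$ that vanishes outside $J$ is zero, so $B$ projects onto $\F_2^J$. Now consider a product of $\ell$ words, of which $r$ lie in $A$ and the others in $B$; by multilinearity this suffices. A word of $A$ is linear in $\alpha$ for fixed $\gamma$, and affine in $\gamma$ for fixed $\alpha$.
\begin{itemize}
\item If $r\le\ell-2$, then for fixed $\gamma$ the product has degree less than $\ell-1$ in the $\ell-1$ bits of $\alpha$.
\item If $r=\ell-1$, then for fixed $\alpha$ it is a word of $B$ times a polynomial of degree at most $\ell-1$.
\item If $r=\ell$, then for fixed $\alpha$ it has degree at most $\ell<m$ in $\gamma$.
\end{itemize}
In each case the weight is even.

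It remains to bound the distance. The words of $A$ vanish when $\alpha=0$, so they belong to $C_0$. The map $(\gamma,\alpha)\mapsto(\alpha,\alpha\gamma)$ is injective and nonzero where $\alpha\ne0$. Hence $A$ covers these coordinates and separates each of them from all other coordinates.

Each $\gamma\notin J$ lies in a coordinate subspace $E\subset V\setminus J$ of dimension $\ell+1$. An affine function on $E$, extended by zero, belongs to $B$ and vanishes on $J$, so it gives a word of $C_0$. These words cover $(\gamma,0)$ and separate it from every other $(\gamma',0)$.

Finally, a word outside $C_0$ has a nonzero component $b\in B$, and $b$ has weight at least $2^\ell$ \cite[Chapter~13]{MS}. If $b(\gamma)=1$, then the word equals $1$ plus a linear function of $\alpha$ on $\{\gamma\}\times\F_h$. Since $h\ge4$, it is nonzero at some $\alpha\ne0$. So its physical weight is at least $2^\ell$, and the code has distance at least $3$.
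\end{proof}

\section{Conclusion and Remaining Conjectures}\label{sec:conclusion}

We have determined the shortest error-detecting stabilizer codes that implement $R_\ell^{\otimes k}$ by physical powers of $R_\ell$, and the optimal rate for all gates of the form \eqref{eq:gate}. Table~\ref{tab:lengths} lists the first values. Our constructions stop at distance three, and we have not treated non-diagonal physical gates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\ell$ & $k=1,2$ & $k=3,4$ & $k=5,6$ & even $k$ & optimal rate\\ \hline
$2$ & $6$ & $8$ & $10$ & $k+4$ & $1$\\
$3$ & $14$ & $20$ & $26$ & $3k+8$ & $1/3$\\
$4$ & $30$ & $44$ & $58$ & $7k+16$ & $1/7$\\
$5$ & $62$ & $92$ & $122$ & $15k+32$ & $1/15$\\
$6$ & $126$ & $188$ & $250$ & $31k+64$ & $1/31$\\
\hline
\end{tabular}
\caption{The least lengths $N(\ell,k)$.}
\label{tab:lengths}
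\end{table}

For finer physical angles, our lower bounds are below $N(\ell,k)$ in two cases. The gap is $2^{\ell-1}-1$ when $k$ is odd and $D=I$, and it is less than $3\cdot2^{\ell-1}$ when a correction is allowed. We expect that these gaps come from the method.

\begin{conjecture}
Theorem~\ref{thm:exact} remains true for arbitrary real angles $\theta_i$.
\end{conjecture}

The proof of Theorem~\ref{thm:rank} uses one value of $\eps$, which is suited to one level. A logical gate that mixes several levels seems to need several values at once.

\begin{conjecture}
If a diagonal transversal gate implements $R_{\ell_1}\otimes\dots\otimes R_{\ell_k}$ on an error-detecting stabilizer code, then $n\ge\sum_a(2^{\ell_a-1}-1)$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AJO} J.~T. Anderson and T.~Jochym-O'Connor, Classification of transversal gates in qubit stabilizer codes, arXiv:1409.8320.

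\bibitem{BH} S.~Bravyi and J.~Haah, Magic-state distillation with low overhead, \emph{Phys. Rev. A} 86 (2012), 052329.

\bibitem{BK} S.~Bravyi and A.~Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas, \emph{Phys. Rev. A} 71 (2005), 022316.

\bibitem{CH} E.~T. Campbell and M.~Howard, Magic state parity-checker with pre-distilled components, \emph{Quantum} 2 (2018), 56.

\bibitem{CGK} S.~X. Cui, D.~Gottesman and A.~Krishna, Diagonal gates in the Clifford hierarchy, \emph{Phys. Rev. A} 95 (2017), 012329.

\bibitem{EK} B.~Eastin and E.~Knill, Restrictions on transversal encoded quantum gate sets, \emph{Phys. Rev. Lett.} 102 (2009), 110502.

\bibitem{Haah} J.~Haah, Towers of generalized divisible quantum codes, \emph{Phys. Rev. A} 97 (2018), 042327.

\bibitem{HH} J.~Haah and M.~B. Hastings, Codes and protocols for distilling $T$, controlled-$S$, and Toffoli gates, \emph{Quantum} 2 (2018), 71.

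\bibitem{Jones} C.~Jones, Multilevel distillation of magic states for quantum computing, \emph{Phys. Rev. A} 87 (2013), 042305.

\bibitem{Kai} T.~Kailath, \emph{Linear Systems}, Prentice-Hall, 1980.

\bibitem{KLP} T.~Kasami, S.~Lin and W.~W. Peterson, New generalizations of the Reed--Muller codes, Part I: Primitive codes, \emph{IEEE Trans. Inform. Theory} 14 (1968), 189--199.

\bibitem{Koh} J.~M. Koh, S.~Majidy, A.~Chakraborty, A.~Gong, S.~J.~S. Tan and N.~Y. Yao, Achieving the limits of automorphism gates, arXiv:2609.19250.

\bibitem{KBK} S.~Koutsioumpas, D.~Banfield and A.~Kay, The smallest code with transversal $T$, arXiv:2210.14066.

\bibitem{LC} A.~J. Landahl and C.~Cesare, Complex instruction set computing architecture for performing accurate quantum $Z$ rotations with less magic, arXiv:1302.3240.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

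\bibitem{NH} S.~Nezami and J.~Haah, Classification of small triorthogonal codes, \emph{Phys. Rev. A} 106 (2022), 012437.

\bibitem{Pra} S.~Prakash, A Singleton bound for codes with transversal non-Clifford gates, and a Tsfasman--Vl\u{a}du\c{t}--Zink construction for large alphabets, arXiv:2612.00424.

\bibitem{Ward} H.~N. Ward, Weight polarization and divisibility, \emph{Discrete Math.} 83 (1990), 315--326.

\bibitem{ZL} Q.~Zhang and W.~Liu, Exact stabilizer lengths for addressable transversal phase gates, arXiv:2612.29978.

\end{thebibliography}

\end{document}
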